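\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Var}{\operatorname{Var}}

\title[Particle content in large rank]
{An obstruction to particle content for the $W_N$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

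\begin{document}

\begin{abstract}
The vacuum module of the Virasoro minimal model $(2,2k+3)$ has a basis of
quasi-particles with a two-body interaction, which gives the sum side of
Gordon's identity. We prove that the corresponding statement for the minimal
model $W_N(N,N+M)$ is false for all coprime $N,M\ge60$. Neither the graded
algebra of Li's filtration nor the arc algebra of the $C_2$-algebra has such a
basis. The particles may be any homogeneous basis of the $C_2$-algebra, and
the interaction is arbitrary, except that the heaviest particle is required to
act on the others by a parallel shift. For all coprime $N,M$ we show that the
injectivity of one translation operator implies classical freeness, and that a
particle basis implies polynomial identities with a reflection symmetry. This
symmetry bounds a variance from below. The bound fails because
$4\pi/(9\sqrt3)-\pi/4<1/48$.
\end{abstract}
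\maketitle

\section{Introduction}
We show in this paper that the quasi-particle description behind Gordon's
identities does not extend to the $W$-algebras of large rank.

Fix coprime integers $N,M\ge2$, and set
\[
u=N+M,\qquad c=\frac MN,\qquad \delta=\frac{(N-1)(M-1)}2,\qquad
C=\frac1u\binom uN .
\]
Let $R$ be the commutative algebra with generators $w_2,\ldots,w_N$ and with
the relations which say that
\begin{equation}\label{R}
Q(y)=P(y)^{c},\qquad\text{where } P(y)=y^N+w_2y^{N-2}+\cdots+w_N,
\end{equation}
is a polynomial. We give $w_i$ the \emph{weight} $i$, and write $\tau(b)$ for
the weight of $b$. It is known that
\begin{equation}\label{CHR}
\ch R(x)=\prod_{i=2}^N\frac{1-x^{M+i-1}}{1-x^i},\qquad \dim R=C.
\end{equation}
The highest weight is $2\delta$, and it is carried by one vector $s$.

The \emph{arc algebra} $J$ is generated by the coefficients of series
$b(z)=\sum_{j\ge0}b[j]z^j$ $(b\in R)$, subject to the condition that
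$b\mapsto b(z)$ is a homomorphism of algebras. The mode $b[j]$ has weight
$\tau(b)$ and \emph{energy} $j$. For a space graded by weight $\tau$ and
energy $\ell$ we write $\ch(x,q)$ for the trace of $x^\tau q^\ell$.
Inequalities between series are meant coefficientwise.

Let $W=W_N(N,N+M)$ be the simple principal $W$-algebra of $\mathfrak{sl}_N$ at
level $-N+N/u$. Its character is the product (see \cite{KW})
\begin{equation}\label{CHI}
\chi(q)=\frac{(q^u;q^u)_\infty^{N-1}}{(q)_\infty^{N-1}}
\prod_{d=1}^{N-1}\bigl((q^d;q^u)_\infty(q^{u-d};q^u)_\infty\bigr)^{N-d}.
\end{equation}
Its $C_2$-algebra is the Jacobi ring of $\Res P(y)^{u/N}$, which is $R$
(\cite[Theorems 1, 2]{AY}; see also \cite[Section 4]{AD}). Hence there is a
surjection $J\to\gr W$ onto the graded algebra of Li's filtration \cite{L},
and
\begin{equation}\label{LOWER}
\ch J(q,q)\ge\ch\gr W(q,q)=\chi(q).
\end{equation}
One calls $W$ \emph{classically free} if this surjection is bijective. Its
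kernel is stable under the derivation
\[
L_1:\ b(z)\mapsto(z^2\partial_z+2\tau(b)z)\,b(z),
\]
because $[L_1,b_{(-j-1)}]=(2\tau(b)+j-1)b_{(-j)}+(L_1b)_{(-j-1)}$ in $W$.

Set $r=C-1$. For $\bm\in\Z_{\ge0}^r$ let $|\bm|=\sum m_i$. We denote the unit
vectors by $\be_1,\ldots,\be_r$, and put $\be_0=0$.

\begin{dfn}\label{PC}
Let $\cA$ be the quotient of $J$ by a bigraded ideal stable under $L_1$. A
\emph{particle content} of $\cA$ consists of a homogeneous basis
$b_0=1,b_1,\ldots,b_r=s$ of $R$, an additive total order on $\Z_{\ge0}^r$
refining $|\bm|$, and a symmetric matrix $(A_{ij})_{1\le i,j\le r}$ of
non-negative integers with even diagonal. With $\tau_i=\tau(b_i)$, we require
the following.

\smallskip\noindent
(P1) For all $i,j\ge1$ there is a homogeneous tensor
\[
g_{ij}=b_i\otimes b_j+\sum_{\be_{i'}+\be_{j'}<\be_i+\be_j}
c_{ij}^{i'j'}\,b_{i'}\otimes b_{j'}
\]
such that the series $g_{ij}(z,z')=b_i(z)b_j(z')+\cdots$ over $\cA$ is
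divisible by $(z-z')^{A_{ij}}$.

\smallskip\noindent
(P2) With $A[\bm]=\frac12(A\bm,\bm)-\frac12\sum_iA_{ii}m_i$, we have
\begin{equation}\label{FERM}
\ch\cA(x,q)=\sum_{\bm}\frac{x^{\sum\tau_im_i}\,q^{A[\bm]}}{\prod_i(q)_{m_i}}.
\end{equation}

\noindent
(P3) $A_{ir}=\tau_i$ for all $i$.
\end{dfn}

The two-body relations (P1) always give the inequality $\le$ in (\ref{FERM}),
so (P2) says that there are no other relations. We will see that $b(z)s(z')$
is always divisible by $(z-z')^{\tau(b)}$. Thus (P3) says that the heaviest
particle has only this forced interaction. Our main result is

\begin{thm}\label{MAIN}
Suppose that $N,M\ge60$, or more generally that
\begin{equation}\label{LARGE}
\frac1N+\frac1M-\frac1{N+M}\le\frac1{40}.
\end{equation}
Then neither $\gr W$ nor $J$ has a particle content. More precisely, no
quotient $\cA$ with $\ch\cA(q,q)\ge\chi(q)$ has one.
\end{thm}

We deduce it from a result which holds for all $N,M$. Define the
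\emph{translation} $T:J\to J$ by
\begin{equation}\label{T}
T\Bigl(\prod_ab^{(a)}(z_a)\Bigr)=s[0]\prod_az_a^{-\tau(b^{(a)})}b^{(a)}(z_a).
\end{equation}
For $n\ge1$ let $H_n(q)$ be the polynomial given by (\ref{HN}) below. It has
non-negative coefficients, $H_n(1)=C^n$, and the reversed polynomials
$H_n^*(q)=q^{n(n+1)\delta}H_n(q^{-1})$ tend to $\chi(q)$. We call a polynomial
in $x,q$ \emph{$n$-symmetric} if it is invariant under the reflection
\begin{equation}\label{REFL}
x^\tau q^\ell\mapsto x^{2n\delta-\tau}q^{\ell+(n-1)(n\delta-\tau)}.
\end{equation}

\begin{thm}\label{ALL}
Let $N,M\ge2$ be coprime.

{\rm(i)} If $T$ induces an injective operator on a bigraded quotient $\cA$ of
$J$, then $\ch\cA(q,q)\le\chi(q)$. In particular, if $T$ is injective on $J$,
then $W$ is classically free.

{\rm(ii)} Suppose that $\cA$ has a particle content and
$\ch\cA(q,q)\ge\chi(q)$. Then for every $n\ge1$ the polynomial
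\begin{equation}\label{KN}
K_n(x,q)=\sum_{|\bm|\le n}x^{\sum\tau_im_i}q^{A[\bm]}
\frac{(q)_n}{(q)_{n-|\bm|}\prod_i(q)_{m_i}}
\end{equation}
is $n$-symmetric, and we have the identities
\begin{equation}\label{POL}
K_n(q^n,q^{-1})=H_n(q),\qquad K_n(q,q)=H^*_n(q).
\end{equation}
\end{thm}

The method also gives a statement which involves no choice of particles. For
a quotient $\cA$ of $J$, let $\cA[n]$ be the subalgebra generated by the modes
$b[j]$ with $j<n$. For $N=2$ one has $\dim J[n]=C^n$ for all $n$ \cite{AP}.

\begin{thm}\label{MULT}
Under the assumption {\rm(\ref{LARGE})}, $\dim J[n]<C^n$ for all large $n$.
\end{thm}

Here is the background. A $(k,r)$-configuration is a sequence of occupation
numbers with at most $k$ particles in any $r$ consecutive levels. This is a
$(k+1)$-body exclusion. For $r=2$ it can be replaced by a two-body interaction
between $k$ kinds of quasi-particles, and the result is the sum side of the
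Andrews--Gordon identities \cite{A}. Feigin, Jimbo, Miwa, Mukhin and Takeyama
\cite{FJMMT1} made the same reduction for $r=3$ by a bijection. In both cases
the heaviest particle moves the lighter ones by a parallel shift, and (P3) is
the counterpart of this property. The algebraic form of the reduction is the
Gordon filtration of Feigin and Stoyanovsky \cite{FS}; see also \cite{FJMMT2}.

The $(k,2)$-configurations label a basis of $W$ for $(N,M)=(2,2k+1)$ \cite{FF},
and a basis of the corresponding arc algebra \cite{BMS}. For general $N$ the
ring $R$, its arc algebra and classical freeness are studied in
\cite{XY,EH,KLS}. Arakawa and Dai \cite{AD} recently showed that classical
freeness fails for some affine and non-principal $W$-algebras at boundary
admissible level. As for $q$-series, Huang, Lau and Ono \cite{HLO} proved a
positive sum formula, conjectured by Huang, Jiang and Oblomkov, for one
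character of $W$ for every coprime pair $N,M$. It is natural to expect that
such formulas come from a Gordon filtration. Theorem \ref{MAIN} shows that for
the vacuum module with Li's filtration this expectation, in the form of
Definition \ref{PC}, is wrong.

We do not decide whether $W$ is classically free. We do not know whether (P3)
can be dropped from Theorem \ref{MAIN}. The theorem concerns bases, and it
does not exclude a fermionic formula for $\chi$ as an identity of series.

Our method is to view an arc as a polynomial $P(y,t)$ on the plane, and to
restrict it to a curve $y=f(t)$ with $\deg f=n$. This gives a polynomial of
degree $nN$ whose $c$-th power is a polynomial. The ring $\cV_n$ of such
polynomials was introduced for colored torus knots by Gorsky, Gukov and
Sto\v si\'c \cite{GGS}, who also considered a symmetry like (\ref{REFL}). Its
structure was determined by Etingof, Gorsky and Losev \cite{EGL}, and their
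results are our main external input. The operator $T$ is modelled on that of
\cite{CLM}, and the lattices of Section 2 on fusion products \cite{FL}.

As an illustration take $(N,M)=(2,2k+1)$. Then $R=\C[w_2]/(w_2^{k+1})$, and
$J$ has the particle content $b_l=w_2^l$, $A_{ll'}=2\min(l,l')$. For $k=1$,
\[
K_n(x,q)=\sum_mx^{2m}q^{m(m-1)}\frac{(q)_n}{(q)_m(q)_{n-m}} .
\]
The reflection (\ref{REFL}) exchanges $m$ and $n-m$, and (\ref{POL}) is a
finite form of the second Rogers--Ramanujan identity.

In Section 2 we construct the reflections. In Section 3 we bound a reflection
invariant space $\Omega_n$ by $K_n$ from above, and in Section 4 by $H_n$ from
below. Section 5 treats the polynomials $H_n$ and completes the proofs.

\section{Reflections and translation}
Write $P(y)=\prod_i(y-x_i)$ with $\sum x_i=0$. The algebra $R$ is the
$S_N$-invariant part of the finite dimensional module of the rational
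Cherednik algebra with parameter $c$ (\cite{BEG,CE}; see also Section 4).
Therefore the operators
\[
E=\frac12\sum x_i^2,\qquad
F=-\frac12\sum\partial_i^2+c\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}
\]
act on $R$, and they generate $\mathfrak{sl}_2$ with $[E,F]=\tau-\delta$. Let
$\sw=e^Ee^{-F}e^E$. We normalize $s$ by $s=\sw1$.

Let $f(t)=\prod_{a=1}^n(t-z_a)$ and $\C[z]=\C[z_1,\ldots,z_n]$. For $b\in R$ we
denote by $b_{\langle a\rangle}\in R^{\otimes n}$ its copy in the $a$-th
factor, and similarly for operators.

\begin{dfn}
We denote by $B_n$ the $\C[z]$-subalgebra of $R^{\otimes n}\otimes\C(z)$
generated by
\[
\langle g,b\rangle=\sum_{a=1}^n\frac{g(z_a)}{f'(z_a)}\,b_{\langle a\rangle}
\qquad(g\in\C[z][t],\ b\in R).
\]
\end{dfn}

Equivalently, $B_n$ is generated by the divided differences of
$b_{\langle1\rangle},\ldots,b_{\langle j\rangle}$ for $j\le n$. Hence
$R^{\otimes n}\subset B_n\subset B_{n+1}$. We grade $B_n$ by weight and energy,
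where $R^{\otimes n}$ has energy $0$ and $z_a$ has energy $-1$.

The substitution $b_{\langle a\rangle}\mapsto b(z_a)$ takes
$\langle g,b\rangle$ to $\sum_jb[j]\Res(gt^j/f)$. Here and below $\Res$ is the
coefficient of $t^{-1}$ in the expansion at infinity. We obtain a homomorphism
$\ev:B_n\to J[[z]]$. Its value at $z=0$ is a bigraded surjection
\[
\ev_0:B_n\to J[n].
\]

\begin{lem}\label{SL2}
The $\C(z)$-linear operator
\begin{equation}\label{WN}
\sw_n\bigl(b^{(1)}\otimes\cdots\otimes b^{(n)}\bigr)
=\prod_af'(z_a)^{\tau(b^{(a)})-\delta}\cdot
\sw b^{(1)}\otimes\cdots\otimes\sw b^{(n)}
\end{equation}
preserves $B_n$. It changes the bidegree by {\rm(\ref{REFL})}, and
$\sw_n^2=\pm1$ in each bidegree. If $v\in B_n$ is homogeneous of energy
$\ell<n-1$, then $\ev_0(\sw_nv)\in J\cdot\ev_0(v)$.
\end{lem}

\begin{proof}
The operators
\[
E_n=\sum_af'(z_a)^{-1}E_{\langle a\rangle},\qquad
F_n=\sum_af'(z_a)F_{\langle a\rangle}
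\]
generate $\mathfrak{sl}_2$, and $\sw_n=e^{E_n}e^{-F_n}e^{E_n}$. Their bidegrees
are $(2,n-1)$ and $(-2,1-n)$. The first is the multiplication by
$\langle1,E\rangle\in B_n$.

The second is a differential operator of order two which kills $1$. So it
suffices to apply it to generators and to products of two generators. Put
$\Gamma(b,b')=F(bb')-bFb'-b'Fb$, and define $\Gamma_n$ from $F_n$ in the same
way. Then
\[
F_n\langle g,b\rangle=\langle gf',Fb\rangle,\qquad
\Gamma_n(\langle g_1,b\rangle,\langle g_2,b'\rangle)
=\langle g_1g_2,\Gamma(b,b')\rangle .
\]
Thus $B_n$ is stable under $F_n$, and the first two assertions follow.

Finally, $\sw_nv$ is a linear combination of the vectors $E_n^iF_n^jv$. For
$j\ge1$ the energy of $F_n^jv$ is negative, so $\ev_0(F_n^jv)=0$.
\end{proof}

Let $\hat\tau_a$ be the weight operator in the $a$-th factor. By (\ref{WN}),
for $v\in B_n$ we have
\begin{equation}\label{STEP}
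\sw_{n+1}(v\otimes1)=(-1)^{n\delta}
\Bigl(\prod_{a=1}^n(z_a-z_{n+1})^{-\hat\tau_a}\,\sw_nv\Bigr)\otimes s .
\end{equation}
For $n=1$ this shows that $b(z)s(z')$ is divisible by $(z-z')^{\tau(b)}$. In
particular $s[0]$ annihilates the ideal $I$ generated by the $b[j]$ with
$j<\tau(b)$. The rule $b(z)\mapsto z^{-\tau(b)}b(z)$ defines a homomorphism
$\mathrm{sh}:J\to J/I$. Hence $T=s[0]\,\mathrm{sh}$ is well defined, and it is
the operator (\ref{T}). It changes the bidegree by
$(\tau,\ell)\mapsto(\tau+2\delta,\ell+\tau)$. Applying $\ev$ to (\ref{STEP}),
and setting first $z_{n+1}$ and then the other variables to $0$, we get
\begin{equation}\label{TW}
\ev_0(\sw_{n+1}v)=\pm T\ev_0(\sw_nv)\qquad(v\in B_n).
\end{equation}

\begin{prop}\label{OMEGA}
Suppose that $T$ induces an injective operator on a bigraded quotient $\cA$ of
$J$. Then $T\cA[n]\subset\cA[n+1]$, and the characters of $\cA[n]$ and of
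\[
\Omega_n=\{X\in\cA;\ T^jX\in\cA[n+j]\text{ for all large }j\}
\]
are invariant under {\rm(\ref{REFL})}.
\end{prop}

\begin{proof}
Let $v\in B_n$ be homogeneous with $\ev_0(v)=0$ in $\cA$. For large $k$,
(\ref{TW}) and Lemma \ref{SL2} give
$T^{k-n}\ev_0(\sw_nv)=\pm\ev_0(\sw_kv)=0$ in $\cA$. Hence $\ev_0(\sw_nv)=0$.
So $\sw_n$ induces a bijection of $\cA[n]$. By (\ref{TW}) and $\sw_k^2=\pm1$,
we have $T\cA[k]\subset\cA[k+1]$ and
\[
T^j\sw_k=\pm\sw_{k+j},\qquad\sw_{k+j}T^j=\pm\sw_k\qquad\text{on }\cA[k].
\]

Consider one bigraded component of $\Omega_n$. It is finite dimensional.
Choose $k=n+j$ so large that $X$ and $T^jX$ lie in $\cA[k]$ for all its
elements $X$. Put $X'=\sw_kT^jX$. Then
\[
T^jX'=\pm\sw_{k+j}T^jX=\pm\sw_kX\in\cA[k],
\]
so $X'\in\Omega_n$. The map $X\mapsto X'$ is injective. Since $T^j$ takes
$(\tau,\ell)$ to $(\tau+2j\delta,\ell+j\tau+j(j-1)\delta)$, this map changes
the bidegree by (\ref{REFL}). As (\ref{REFL}) is an involution, the assertion
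follows.
\end{proof}

\section{Particle content and the Gordon filtration}
In this section $\cA$ has a particle content.

For $\bm$ with $|\bm|=k$, let $i_1\le\cdots\le i_k$ be the word in which $i$
occurs $m_i$ times. Set
\[
b_\bm(z)=\prod_{a=1}^kb_{i_a}(z_a),\qquad
\Delta_\bm=\prod_{a<a'}(z_a-z_{a'})^{A_{i_ai_{a'}}}.
\]
Let $\Lambda_\bm$ be the ring of polynomials in $z_1,\ldots,z_k$ which are
symmetric in the variables of each kind of particle. Let $\Lambda_n$ be the
ring of symmetric polynomials in $z_1,\ldots,z_n$, and $\Lambda_n^+$ its
augmentation ideal.

Let $\cF_\bm\subset\cA$ be the span of the coefficients of the $b_{\bm'}(z)$
with $\bm'\le\bm$, and define $\cF_{<\bm}$ similarly. All dual spaces are
graded duals. A functional $\varphi$ on $\cF_\bm/\cF_{<\bm}$ is determined by
the polynomial $\varphi(b_\bm(z))$. By (P1) and the additivity of the order,
this polynomial lies in $\Delta_\bm\Lambda_\bm$. This proves the inequality
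$\le$ in (\ref{FERM}) for any quotient of $J$ satisfying (P1). Therefore (P2)
has two consequences. The ideal of $\cA$ is generated by the relations (P1),
and
\begin{equation}\label{DUAL}
(\cF_\bm/\cF_{<\bm})^*=\Delta_\bm\Lambda_\bm .
\end{equation}

\begin{prop}\label{INJ}
The operator $T$ induces an injective operator on $\cA$.
\end{prop}

\begin{proof}
Let $\Phi^d$ be the space of $g\in R\otimes R$ such that $g(z,z')$ is divisible
by $(z-z')^d$ over $\cA$. For $g\in\Phi^d$ of weight $\tau$, the series
\[
L_1g(z,z')=(z^2\partial_z+z'^2\partial_{z'}+2\tau z')\,g(z,z')
+2(z-z')(\hat\tau_1g)(z,z')
\]
is divisible by $(z-z')^d$, and so is its first term. Hence
$\hat\tau_1\Phi^d\subset\Phi^{d-1}$. It follows that the image in $\cA$ of
\[
(zz')^\tau\,T\bigl(g(z,z')\bigr)
=s[0]\sum_{p=0}^\tau z^{\tau-p}(z'-z)^p
\Bigl(\binom{\hat\tau_1}{p}g\Bigr)(z,z')
\]
is divisible by $(z-z')^d$. Thus $T$ takes the relations (P1) to relations of
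$\cA$. Since $T(XY)=\mathrm{sh}(X)T(Y)$, it acts on $\cA$.

It maps $\cF_\bm/\cF_{<\bm}$ to $\cF_{\bm+\be_r}/\cF_{<\bm+\be_r}$. By (P3),
the dual map is
\begin{equation}\label{TDUAL}
\Delta_{\bm+\be_r}\,g\mapsto\Delta_\bm\,g|_{z_{k+1}=0}.
\end{equation}
This map is onto by (\ref{DUAL}). Hence $T$ is injective.
\end{proof}

For $k=|\bm|$, let $I_{\bm,n}\subset\Lambda_\bm$ be the ideal generated by the
complete symmetric polynomials $h_p(z_1,\ldots,z_k)$ with $p>n-k$. It is the
unit ideal if $k>n$. If $k\le n$, then $\Lambda_\bm/I_{\bm,n}$ is the
cohomology ring of a partial flag variety, and its character is the
$q$-multinomial coefficient in (\ref{KN}).

\begin{lem}\label{HARM}
The image of $\cA[n]\cap\cF_\bm$ in $\cF_\bm/\cF_{<\bm}$ is annihilated by
$\Delta_\bm I_{\bm,n}$.
\end{lem}

\begin{proof}
For $\varphi\in\cA^*$ put $\hat\varphi=\varphi\circ\ev:B_n\to\C[z]$. This map
is $\C[z]$-linear, so it is determined by its values on $R^{\otimes n}$. Its
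value at $z=0$ is $\varphi\circ\ev_0$. We say that
$b_{j_1}\otimes\cdots\otimes b_{j_n}$ has content $\sum_a\be_{j_a}$.

Let $\psi$ be a $\Lambda_n$-linear combination of maps $\hat\varphi$. It is
$S_n$-equivariant. Suppose that $\bm'$ is the smallest content on which $\psi$
does not vanish, and let $k'=|\bm'|$. By (P1), the value of $\psi$ on the word
of $\bm'$ followed by $n-k'$ factors $1$ is $\Delta_{\bm'}g$. Here $g$ has the
symmetry of $\Lambda_{\bm'}$, and is also symmetric in the last $n-k'$
variables. Hence $g\in\Lambda_n\Lambda_{\bm'}$. By (\ref{DUAL}), we can cancel
this value by a $\Lambda_n$-linear combination of maps $\hat\varphi$ with
$\varphi(\cF_{<\bm'})=0$. Repeating this step, we obtain:

\smallskip
$(*)$ If $\psi$ vanishes on all contents $\le\bm$, then it is a
$\Lambda_n$-linear combination of maps $\hat\varphi$ with
$\varphi(\cF_\bm)=0$.

\smallskip
Now let $\varphi(\cF_{<\bm})=0$ and $\varphi(b_\bm(z))=\Delta_\bm g$ with
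$g\in I_{\bm,n}$. Let $X=\ev_0(v)\in\cF_\bm$ with $v\in B_n$. We must show
that $\varphi(X)=0$.

If $k>n$, then $\hat\varphi=0$, because the order refines $|\bm|$. Let
$k\le n$. For $p>n-k$ we have
$\sum_i(-1)^ie_i(z_1,\ldots,z_n)h_{p-i}(z_1,\ldots,z_k)=0$. Hence
$g=\sum_i\gamma_ig_i$ with $\gamma_i\in\Lambda_n^+$ and $g_i\in\Lambda_\bm$.
Choose $\varphi_i$ vanishing on $\cF_{<\bm}$ and corresponding to
$\Delta_\bm g_i$. Then $(*)$ applies to
$\psi=\hat\varphi-\sum\gamma_i\hat\varphi_i$, and it gives
$\varphi(X)=\psi(v)|_{z=0}=0$.
\end{proof}

\begin{prop}\label{UPPER}
We have $\ch\Omega_n(x,q)\le K_n(x,q)$.
\end{prop}

\begin{proof}
Let $X\in\Omega_n\cap\cF_\bm$. For large $j$ we have
$T^jX\in\cA[n+j]\cap\cF_{\bm+j\be_r}$. Setting $j$ variables to zero maps
$I_{\bm+j\be_r,n+j}$ onto $I_{\bm,n}$. By Lemma \ref{HARM} and (\ref{TDUAL}),
the class of $X$ is annihilated by $\Delta_\bm I_{\bm,n}$. It remains to sum
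over $\bm$.
\end{proof}

\section{Restriction to a curve}
Let $\cV_n$ be the algebra generated by the coefficients of a monic polynomial
$P(t)=\prod_{i=1}^{nN}(t-x_i)$, with the relations which say that
$Q(t)=P(t)^c$ is a polynomial. It is graded by $\deg x_i=1$. Write
\[
\lambda=P^{1/N}=\tilde f+O(t^{-1}),\qquad
\tilde f=t^n+\tilde f_1t^{n-1}+\cdots+\tilde f_n.
\]
Since $N$ and $M$ are coprime, $P\equiv\tilde f^N$ modulo nilpotents. In terms
of the power sums $p_k=\sum x_i^k$, we have
$\C[\tilde f_1,\ldots,\tilde f_n]=\C[p_1,\ldots,p_n]$.

Let $\mathsf H$ be the rational Cherednik algebra of $(S_{nN},\C^{nN})$. It is
generated by $S_{nN}$, the $x_i$ and the Dunkl operators
$y_i=\partial_i-c\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$. Let $\mathsf e$ be the
symmetrizer, and $L$ the simple quotient of the polynomial representation. We
use the following facts from \cite[Theorems 1.8(ii), 1.2, 2.2 and 1.4]{EGL}.
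The third is due to Wilcox. We have adjoined the free variable $p_1$.

\smallskip\noindent
(C1) $L$ is the quotient of $\C[x]$ by the ideal generated by the singular
polynomials $\phi_i=\Res P(t)^c/(t-x_i)$ of \cite{CE}.

\noindent
(C2) $L$ has minimal support, and every module of category $\mathcal O$ with
this support is free over $\C[p_1,\ldots,p_n]$.

\noindent
(C3) The rank of every such module is a multiple of the rank of $L$.

\noindent
(C4) Write $h_n(x_1^N,x_2^N,\ldots)=\sum_\nu c_\nu s_\nu$. Then
$[L]=\sum_\nu c_\nu[M_\nu]$, where $M_\nu$ is the standard module. Its lowest
degree is $-c\,\kappa(\nu)$ up to a common constant, $\kappa(\nu)$ being the
sum of the contents of $\nu$.

\smallskip
The invariant part of the ideal in (C1) is generated by the sums
$\sum_ix_i^k\phi_i$. For $k\ge1$ such a sum equals $-(k/c+nN)\Res t^{k-1}P^c$
modulo the residues with smaller $k$, and for $k=0$ it is zero. Hence
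$\cV_n=\mathsf eL$. In particular $\cV_n$ is free over
$\C[\tilde f_1,\ldots,\tilde f_n]$. Its character is $H_n(q)/(q)_n$, where
\begin{equation}\label{HN}
H_n(q)=(q)_n\sum_\nu c_\nu\,q^{c\binom{nN}2-c\kappa(\nu)}
s_\nu(1,q,q^2,\ldots).
\end{equation}
In Section 5 we derive from this formula alone that
\begin{equation}\label{HFACTS}
H_n(1)=C^n,\qquad H_n^*(q)\in1+q\Z[q],\qquad
\lim_{n\to\infty}H_n^*(q)=\chi(q).
\end{equation}

We will use the top local cohomology
\[
\cH_n=\cV_n\bigl[(\tilde f_1\cdots\tilde f_n)^{-1}\bigr]\Big/
\sum_i\cV_n\Bigl[\prod_{j\ne i}\tilde f_j^{-1}\Bigr].
\]
Write $f=t^n+f_1t^{n-1}+\cdots+f_n$, so that $\Lambda_n=\C[f_1,\ldots,f_n]$.
Let $\cE_n$ be defined in the same way from $\Lambda_n$. Its basis consists of
the monomials in which all $f_i$ have negative exponents. By (\ref{HFACTS}),
the highest degree in $\cH_n$ is $n(n+1)(\delta-\frac12)$. We call the
distance from this degree the \emph{depth}. The character of $\cH_n$ with
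respect to depth is $H_n^*(q)/(q)_n$.

\subsection*{The restriction map}
Let $\cA$ be a bigraded quotient of $J$. We work over the complete ring
$\prod_{\tau,\ell}\cA_{\tau,\ell}\otimes\Lambda_n$. Each formula is understood
over every finite dimensional bigraded quotient of $\cA$. There the series
$b(t)$ are polynomials, and elements of positive weight are nilpotent.

Denote the polynomials (\ref{R}) by $P_R,Q_R$, and write
$P_R(y)^{1/N}=y\exp\sum_{k\ge2}\pi_ky^{-k}$. The $\pi_k$ generate $R$.
Replacing every coefficient $b$ by $b(t)$ gives $P_R(y,t)$ and $Q_R(y,t)$. Set
\[
\Theta=\sum_{k\ge2}\pi_k(t)f(t)^{-k}=\Theta_++\Theta_-,
\]
where $\Theta_+$ is a polynomial in $t$ and $\Theta_-=O(t^{-1})$. The series
$fe^{\Theta_-}=t^n+\cdots$ has the $N$-th and $M$-th powers
\begin{equation}\label{PQ}
P_R(f(t),t)\,e^{-N\Theta_+},\qquad Q_R(f(t),t)\,e^{-M\Theta_+},
\end{equation}
which are polynomials. Therefore $\lambda\mapsto fe^{\Theta_-}$ defines a
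homomorphism $\rho_n$ on $\cV_n$. It preserves degrees if $\cA_{\tau,\ell}$ is
given the degree $n\tau-\ell$. We have $\rho_n(\tilde f)=f+\eta$, where the
coefficients of $\eta$ have weight at least $2$. So there is an induced map
\[
\rho_n:\cH_n\to\prod_{\tau,\ell}\cA_{\tau,\ell}\otimes\cE_n.
\]
The \emph{leading term} of a non-zero element of the product is its component
with the lexicographically smallest $(\tau,\ell)$. The leading terms of a
finite dimensional subspace span a space of the same dimension.

\begin{lem}\label{LEAD}
Every non-zero element of $\cA[n]_{\tau,\ell}\otimes\cE_n$ is the leading term
of an element of $\rho_n(\cH_n)$. Moreover,
\begin{equation}\label{BOUND}
\ch\cA[n](q^n,q^{-1})\le H_n(q).
\end{equation}
\end{lem}

\begin{proof}
For $k\ge2$ and $0\le j<n$ put
$v_{k,j}=\Res t^{n-1-j}\tilde f^{k-1}\log(\lambda/\tilde f)\in\cV_n$. Then
\[
\rho_n(v_{k,j})=\Res t^{n-1-j}(f+\eta)^{k-1}\bigl(\Theta-\log(1+\eta/f)\bigr).
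\]
A term $\eta^a\pi_{k'}f^{k-1-a-k'}$ contributes only if $a+k'\ge k$, and its
weight is at least $2a+k'$. A term $\eta^af^{k-1-a}$ contributes only if
$a\ge k$. Thus, modulo weights greater than $k$, we get
$\Res t^{n-1-j}\pi_k(t)/f$. This is $\pi_k[j]$ plus terms of higher energy.

A homogeneous $X\in\cA[n]$ is a bihomogeneous polynomial in the $\pi_k[j]$. Let
$v$ be the same polynomial in the $v_{k,j}$. Then $\rho_n$ takes
$v/\prod\tilde f_i^{\,k_i}$ to $X\otimes\prod f_i^{-k_i}$ plus higher terms.
This proves the first assertion. The classes $v/(\tilde f_1\cdots\tilde f_n)$
form a subspace $\cH_n^0$ isomorphic to
$\cV_n/(\tilde f_1,\ldots,\tilde f_n)$, whose character is $H_n$. Taking all
$k_i=1$ gives (\ref{BOUND}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}{\rm(i)}]
The reflection (\ref{REFL}) takes $\tau+\ell$ to $n(n+1)\delta-(n\tau-\ell)$.
So Proposition \ref{OMEGA} and (\ref{BOUND}) give
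$\ch\cA[n](q,q)\le H_n^*(q)$. Let $n\to\infty$. The statement on classical
freeness follows from (\ref{LOWER}).
\end{proof}

\subsection*{Translation on the curve}
We now lift $T$ to the spaces $\cH_n$.

\begin{lem}\label{GAP}
In $R[y,y^{-1}]$ we have $Q_R^{N-1}/P_R\equiv\gamma s/y$ modulo $R[y]$, with
$\gamma\in\C$ non-zero.
\end{lem}

\begin{proof}
Since $M(N-1)-N=2\delta-1$, the coefficient of $y^{-k}$ has weight
$2\delta-1+k$. So only $k=1$ can occur. Note that $\cV_1=R[y]$, with
$P(t)=P_R(t+y)$. Hence it remains to show that $Q(0)^{N-1}\ne0$ in
$\cV_1/(P(0))$. By (\ref{CHR}) this ring is non-zero in degree
$2\delta+N-1=M(N-1)$.

Write $P=\sum P_it^{N-i}$ and $Q=\sum Q_jt^{M-j}$. For $a<N$ and $b\le M$ let
$V_{a,b}$ be the quotient of $\cV_1$ by all $P_i$ $(i>a)$ and $Q_j$ $(j>b)$. We
have $V_{0,b}=V_{a,0}=\C$. For $a,b>0$, the lowest coefficient of
$MP'Q-NPQ'=0$ gives $(Nb-Ma)P_aQ_b=0$, and $Nb\ne Ma$. So the ideal $(Q_b)$ is
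a cyclic $V_{a-1,b}$-module, with quotient ring $V_{a,b-1}$. By induction,
$V_{a,b}$ vanishes above degree $ab$, and its component of degree $ab$ is
spanned by $Q_b^a$. Take $(a,b)=(N-1,M)$.
\end{proof}

Let $\varpi:\cV_{n+1}\to\cV_n$ be the surjection $P\mapsto t^NP$. It takes
$\tilde f_i$ to $\tilde f_i$ for $i\le n$. In $\cV_{n+1}$, inverting
$\tilde f_{n+1}$ is the same as inverting $P(0)$. Set
\[
\sigma=Q(0)^{N-1}/P(0)\ \in\
\mathcal M=\cV_{n+1}[\tilde f_{n+1}^{-1}]/\cV_{n+1}.
\]
The element $\sum_i(x_iy_i)^2$ acts on $\cV_n$ as the Sutherland operator
\[
D_n=\sum_i(x_i\partial_i)^2
-c\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).
\]
Differential operators extend uniquely to localizations, so they act on
$\mathcal M$ and $\cH_n$.

\begin{lem}\label{TT}
The rule $\varpi(v)\mapsto v\sigma$ is a well defined map $\cV_n\to\mathcal M$.
Let $\widetilde T:\cH_n\to\cH_{n+1}$ be the induced map. It preserves the
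depth, and its kernel is stable under $\cV_n$ and $D_n$.
\end{lem}

\begin{proof}
The module $\mathcal M$ is free over $\C[\tilde f_1,\ldots,\tilde f_n]$. Hence
identities in $\mathcal M$ can be checked over the completion of $\cV_{n+1}$ at
one point where $\tilde f$ has a simple zero at $t=0$. There Hensel's lemma
gives $P=P^{(1)}P^{(2)}$ and $Q=Q^{(1)}Q^{(2)}$, with $P^{(2)}$ and $Q^{(2)}$
close to $t^N$ and $t^M$. This identifies the completion with a completion of
$\cV_n\otimes\cV_1$. The map $\varpi$ becomes the augmentation of the second
factor.

Denote the roots of $P^{(1)}$ by $x_i$ and those of $P^{(2)}$ by $x'_j$. Up to
a constant,
\[
\sigma=\Bigl(\prod_ix_i\Bigr)^{(2\delta-1)/N}\otimes\sigma',
\]
where $\sigma'\in\cH_1$ has degree $2\delta-1$. This is the highest degree in
$\cH_1$, and that component is one dimensional. So $\sigma'$ is killed by all
operators of positive degree, and it is an eigenvector of those of degree
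zero. In particular $\ker\varpi$ kills $\sigma$.

The mixed terms of $D_{n+1}$ are
\[
-c\sum_{i,j}\Bigl(1+2\sum_{k\ge1}(x_j'/x_i)^k\Bigr)
(x_i\partial_i-x_j'\partial'_j).
\]
The terms with $k\ge1$ kill $\sigma'$. Conjugation by a power of $\prod x_i$
adds to $D_n$ a constant and a multiple of the degree operator. Therefore our
map intertwines $D_{n+1}$ with $D_n+\alpha_1\deg+\alpha_0$ for some constants
$\alpha_0,\alpha_1$. The same then holds for $\widetilde T$, and the statement
on the kernel follows. The depth is preserved because
$\deg\sigma=(n+1)(2\delta-1)$.
\end{proof}

\begin{lem}\label{COMM}
Suppose that $T$ acts on $\cA$. Let $\iota:\cE_n\to\cE_{n+1}$ be the
multiplication by $f_{n+1}^{-1}$. Then
\[
\rho_{n+1}\widetilde T=\gamma\,U\cdot(T\otimes\iota)\rho_n,
\]
where $U$ is $1$ plus terms of positive weight.
\end{lem}

\begin{proof}
We may take $\cA=J$. By (\ref{PQ}) and Lemma \ref{GAP}, the image of $\sigma$
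is $\gamma Us[0]/f_{n+1}$, where $U=e^{-(2\delta-1)\Theta_+(0)}$. This class is
killed by $f_{n+1}$ and by the ideal $I$. Modulo these, $f$ is $t$ times the
polynomial of degree $n$ with coefficients $f_1,\ldots,f_n$, and
$\pi_k(t)=t^k\,\mathrm{sh}(\pi_k(t))$. So the series $\Theta$ for $n+1$ is the
image under $\mathrm{sh}$ of that for $n$. This means that
$\rho_{n+1}\equiv\mathrm{sh}\circ\rho_n\circ\varpi$, and the formula follows.
\end{proof}

\begin{lem}\label{TTINJ}
Suppose that $T$ induces an injective operator on some $\cA\ne0$. Then
$\widetilde T$ is injective.
\end{lem}

\begin{proof}
First we show that $\cH_n$ has no proper non-zero graded
$\mathsf{eHe}$-submodule. It is the invariant part of the $\mathsf H$-module
defined in the same way from $L$. The graded dual of that module is the dual
of $L$ over $\C[p_1,\ldots,p_n]$. Through the anti-automorphism
$x_i\mapsto x_i$, $y_i\mapsto-y_i$, it is an object of category $\mathcal O$
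with the same support and rank as $L$. It is simple by (C2) and (C3), which
proves the claim.

Suppose that $\ker\widetilde T\ne0$, and let $v$ be a non-zero element of it of
maximal degree. By Lemma \ref{TT}, $v$ is killed by the operators
$(\operatorname{ad}D_n)^j\,p_k$ with $k\ge1$, $j\ge0$. Their symbols are
non-zero multiples of $\sum_ix_i^{k+j}y_i^j$. The algebra
$\gr\mathsf{eHe}=\C[x,y]^{S_{nN}}$ is generated by these symbols and by the sums
$\sum_ix_i^ay_i^b$ with $a\le b$. Ordering monomials so that the former act
first, we see that $\mathsf{eHe}\,v$ lies in degrees at most $\deg v$. Hence
$v$ has depth $0$.

By (\ref{HFACTS}) the component of depth $0$ is spanned by $v$. The element
$\sw_n1\in\cA[n]$ is non-zero and has degree $n(n+1)\delta$. So $\rho_nv\ne0$ by
Lemma \ref{LEAD}. Then $\widetilde Tv\ne0$ by Lemma \ref{COMM}, a
contradiction.
\end{proof}

\begin{prop}\label{LOW}
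Suppose that $T$ induces an injective operator on $\cA$, and that
$\ch\cA(q,q)=\chi(q)$. Then $\Omega_n$ contains a bigraded subspace $Y$ with
$\ch Y(q^n,q^{-1})=H_n(q)$.
\end{prop}

\begin{proof}
By Proposition \ref{OMEGA}, the character of $\cA[k]\otimes\cE_k$ with respect
to depth is $\ch\cA[k](q,q)/(q)_k$. That of $\cH_k$ is $H_k^*(q)/(q)_k$. Both
tend to $\chi(q)/(q)_\infty$. Fix a depth and let $k$ be large. Then Lemma
\ref{LEAD} shows that in this depth $\rho_k$ is injective, and that all leading
terms of its image lie in $\cA[k]\otimes\cE_k$.

Let $v\in\cH_n$ be homogeneous and non-zero. By Lemmas \ref{TT} and
\ref{TTINJ}, $\widetilde T^jv$ is non-zero and has the same depth. Hence for
large $j$ the vector $\rho_{n+j}\widetilde T^jv$ is non-zero, with leading term
in $\cA[n+j]\otimes\cE_{n+j}$. The map $T\otimes\iota$ is injective and
preserves the lexicographic order. By Lemma \ref{COMM}, it follows that
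$\rho_nv\ne0$ and that its leading term lies in $\Omega_n\otimes\cE_n$.

If $v\in\cH_n^0$, then $v$ is killed by all $\tilde f_i$. So the leading term
of $\rho_nv$ is killed by all $f_i$, and it has the form
$X\otimes(f_1\cdots f_n)^{-1}$ with $X\in\Omega_n$. We take for $Y$ the span of
these $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}{\rm(ii)}]
By Proposition \ref{INJ} and part (i), we have $\ch\cA(q,q)=\chi(q)$.
Propositions \ref{LOW} and \ref{UPPER} give $\ch Y\le\ch\Omega_n\le K_n$. Since
$\dim Y=H_n(1)=C^n=K_n(1,1)$, both inequalities are equalities. This is the
first identity (\ref{POL}). By Proposition \ref{OMEGA}, $K_n$ is $n$-symmetric,
and the second identity follows from the first.
\end{proof}

\section{Polynomial characters}
We now prove (\ref{HFACTS}), and show that $H_n$ has no $n$-symmetric
refinement of the kind (\ref{KN}) when $N$, $M$ and $n$ are large. The next
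lemma is a version of the known fact that colored invariants of torus knots
tend to characters of $W$-algebras \cite{K}.

\begin{lem}
We have $H_n^*\in1+q\Z[q]$ and $H_n^*\to\chi$.
\end{lem}

\begin{proof}
The generating series of the $h_n(x^N)$ is a product of $N$ generating series
of complete symmetric functions. So only partitions with at most $N$ rows
occur in (C4). Let $\varrho=(N-1,\ldots,1,0)$, and let $a_l$ be the alternant
in $N$ variables. Then $a_\varrho h_n(x^N)=\sum_{|\alpha|=n}a_{\varrho+N\alpha}$.
After a fixed cyclic permutation, the vectors $\varrho+N\alpha$ are the
non-negative vectors of the form
\[
l=(n,\ldots,n)+\varrho+N\beta,\qquad\beta\in\Z^N,\quad\textstyle\sum\beta_i=0.
\]
For $l=\nu+\varrho$, the difference $\kappa(\nu)-\frac12\sum l_i^2$ depends
only on $n$, and
\[
s_\nu(1,q,\ldots)=q^{-\binom N3}\prod_{i<j}(q^{l_j}-q^{l_i})\Big/
\prod_i(q)_{l_i}.
\]
Substitute this in (\ref{HN}) and replace $q$ by $q^{-1}$. Up to a sign and a
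power of $q$, we find that $H_n^*(q)/(q)_n$ equals
\begin{equation}\label{BOS}
\sum_{\beta}\sum_{w\in S_N}\operatorname{sgn}(w)\,
\frac{q^{u(|\varrho+N\beta|^2-|\varrho|^2)/2N}\,
\xi^{w(\varrho+N\beta)-\varrho}}{\prod_i(q)_{n+\varrho_i+N\beta_i}},
\qquad\xi_i=q^i.
\end{equation}
The numerators are the terms of the denominator identity for $A_{N-1}^{(1)}$
\cite{M}, under the specialization $e^{-\alpha_0}=q^{M+1}$, $e^{-\alpha_i}=q$
$(i\ne0)$. One of them is $1$, the others have positive degree, and their sum
is $(q)_\infty^{N-1}\chi(q)$.

The term $1$ comes from $\nu=(n^N)$. As a rational function,
$s_\nu(1,q,\ldots)$ then has degree $-Nn(n+1)/2$, and
$\kappa(\nu)=nN(n-N)/2$. So this term of (\ref{HN}) has degree $n(n+1)\delta$,
and the undetermined power of $q$ is $1$. The sign is $+$ because $H_n\ge0$.
Both assertions now follow from (\ref{BOS}).
\end{proof}

For a polynomial $H$ with non-negative coefficients, let $\Var H$ be the
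variance of the distribution with generating function $H/H(1)$. It is twice
the coefficient of $\hbar^2$ in $\log H(e^{-\hbar})$. Put $C_j=\binom{ju}{jN}$.

\begin{lem}\label{VAR}
We have $H_n(1)=C^n$, and $\Var H_n=Vn^3+O(n^2)$ as $n\to\infty$, where
\[
V=\frac1{36}+\frac{2u^2C_3}{9C_1^3}-\frac{u^2C_2^2}{4C_1^4}.
\]
\end{lem}

\begin{proof}
On symmetric functions, $s_\nu\mapsto\kappa(\nu)s_\nu$ is the cut-and-join
operator
\[
\mathsf K=\frac12\sum_{i,j\ge1}\Bigl((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
+ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\Bigr).
\]
Put $q=e^{-\hbar}$ and $p_i=a_i/\hbar$. Treating $c$ as a variable, define
$\Psi$ by
\[
e^{\Psi/\hbar}=e^{c\hbar\mathsf K}\exp\sum_{j\ge1}\zeta^jp_{jN}/j .
\]
With $\partial_i=\partial/\partial a_i$ and
$\mathsf K_0=\frac12\sum(i+j)a_ia_j\partial_{i+j}$, we have
\[
\frac{\partial\Psi}{\partial c}=\mathsf K_0\Psi
+\frac12\sum ij\,a_{i+j}\bigl(\hbar\,\partial_i\Psi\,\partial_j\Psi
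+\hbar^2\partial_i\partial_j\Psi\bigr).
\]
Hence $\Psi$ has no negative powers of $\hbar$, and
$\Psi|_{\hbar=0}=\sum_j\zeta^je^{c\mathsf K_0}a_{jN}/j$. The coefficient of
each $\zeta^j\hbar^k$ is a polynomial in $c$.

Now set $a_i=\hbar/(1-q^i)=1/i+O(\hbar)$, and write
$\Psi=\sum\psi_j(\hbar)\zeta^j$. By (\ref{HN}),
\begin{equation}\label{EXP}
\sum_{n\ge0}\zeta^nq^{-c\binom{nN}2}\frac{H_n(q)}{(q)_n}
=\exp\Bigl(\frac1\hbar\sum_j\psi_j(\hbar)\zeta^j\Bigr).
\end{equation}
Let $S_d(c)$ be the value of $e^{c\mathsf K_0}a_d$ at $a_i=1/i$. Since
$\mathsf K_0$ is a derivation, $S=\sum S_dx^d$ satisfies
$\partial_cS=xS\partial_xS$, with $S=-\log(1-x)$ at $c=0$. The solution is given
by $x=(1-e^{-S})e^{-cS}$. Lagrange inversion gives
$S_d=\frac1{(1+c)d}\binom{(1+c)d}d$. For $c=M/N$ we obtain
\[
\psi_j(0)=C_j/(j^2u).
\]

Put $\beta_j=\psi_j/\psi_1^j$ and $n^{\underline k}=n(n-1)\cdots(n-k+1)$. The
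coefficient of $\zeta^n$ in (\ref{EXP}) is
\[
\frac{\psi_1^n}{\hbar^nn!}\Bigl(1+\hbar\,n^{\underline2}\beta_2
+\hbar^2\bigl(\tfrac12n^{\underline4}\beta_2^2+n^{\underline3}\beta_3\bigr)
+O(\hbar^3)\Bigr).
\]
Hence $H_n(1)=\psi_1(0)^n=C^n$. The coefficient of $\hbar^2$ in the logarithm
of the bracket is $(\beta_3(0)-2\beta_2(0)^2)n^3+O(n^2)$. In
$\log\bigl((q)_n/(\hbar^nn!)\bigr)$ it is $\sum_{j\le n}j^2/24$, and in
$n\log\psi_1$ it is $O(n)$. So $V=2\beta_3(0)-4\beta_2(0)^2+1/36$.
\end{proof}

\begin{prop}\label{OBST}
Assume {\rm(\ref{LARGE})}, and let $n$ be large. Then there is no
$n$-symmetric polynomial $K(x,q)$ with non-negative coefficients such that
\[
K(x,1)=(\ch R(x))^n,\qquad K(q^n,q^{-1})=H_n(q).
\]
\end{prop}

\begin{proof}
Suppose that $K$ exists, and regard $(\tau,\ell)$ as a random vector with
generating function $K/C^n$. The reflection (\ref{REFL}) fixes
$\ell'=\ell-\frac{n-1}2\tau$ and changes the sign of $\tau-n\delta$. So $\tau$
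and $\ell'$ are uncorrelated. Since $n\tau-\ell=\frac{n+1}2\tau-\ell'$, we get
\[
\Var H_n\ge\frac{(n+1)^2}4\,n\Var(\ch R).
\]
By (\ref{CHR}),
\[
\Var(\ch R)=\frac1{12}\sum_{i=2}^N\bigl((M+i-1)^2-i^2\bigr)
=\frac{(N-1)(M-1)(u+1)}{12}.
\]
For large $n$ this contradicts Lemma \ref{VAR}, because
\begin{equation}\label{INEQ}
V<\frac{(N-1)(M-1)(u+1)}{48}
\end{equation}
under the assumption (\ref{LARGE}). We check this in the Appendix.
\end{proof}

\begin{exm}
For $(N,M)=(2,3)$ the two sides of (\ref{INEQ}) are $13/48$ and $12/48$. For
$(3,4)$ they are $1.0602\ldots$ and $1$. So there is no obstruction in these
cases. As $N,M\to\infty$, their ratio tends to $0.9952\ldots$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose that $\cA$ has a particle content and $\ch\cA(q,q)\ge\chi(q)$. The
multinomial theorem gives $K_n(x,1)=(\ch R(x))^n$. So Theorem \ref{ALL}(ii)
contradicts Proposition \ref{OBST}. By (\ref{LOWER}), this applies to $\gr W$
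and to $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MULT}]
By (\ref{BOUND}) we have $\dim J[n]\le C^n$. Suppose that equality holds. Then
(\ref{BOUND}) is an equality. Choose $C^n$ homogeneous functionals on $J$ whose
restrictions form a basis of $J[n]^*$. Composed with $\ev$, they give a graded
map $B_n\to\C[z]^{C^n}$. It is surjective at $z=0$, and hence surjective. Since
$B_n$ is torsion free of rank $C^n$, it is bijective. Thus $B_n$ is free and
$J[n]=B_n/(z_1,\ldots,z_n)B_n$. It follows that $\ch J[n](x,1)=(\ch R(x))^n$,
and $\ch J[n]$ is $n$-symmetric by Lemma \ref{SL2}. For large $n$ this
contradicts Proposition \ref{OBST}.
\end{proof}

\section{Appendix}
We prove (\ref{INEQ}). Put $\epsilon=1/N+1/M-1/u$. It decreases in $N$ and in
$M$, and it equals $1/40$ at $N=M=60$. We assume that $\epsilon\le1/40$. Note
that $1/N$, $1/M$ and $1/u$ are less than $\epsilon$, and that
\[
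(N-1)(M-1)(u+1)=NMu(1-\epsilon)+1.
\]
We use Stirling's formula $k!=\sqrt{2\pi k}\,(k/e)^ke^{\vartheta(k)}$, where
$|\vartheta(k)-\frac1{12k}|\le\frac1{360k^3}$. It gives
\[
C_j=\Bigl(\frac{u^u}{N^NM^M}\Bigr)^j\sqrt{\frac u{2\pi jNM}}\;e^{-\theta_j},
\qquad\Bigl|\theta_j-\frac\epsilon{12j}\Bigr|\le\frac{\epsilon^3}{120}.
\]
After division by $NMu$, the inequality (\ref{INEQ}) becomes
\begin{equation}\label{NUM}
\frac{4\pi}{9\sqrt3}\,e^{3\theta_1-\theta_3}-\frac\pi4\,e^{4\theta_1-2\theta_2}
+\frac1{144NMu}+\frac\epsilon{48}<\frac1{48}.
\end{equation}
The two exponents differ from $2\epsilon/9$ and $\epsilon/4$ by at most
$\epsilon^3/20<8\cdot10^{-7}$, and the third term is less than
$2\cdot10^{-7}$. So the sum of the first three terms is at most
$G(\epsilon)+2\cdot10^{-6}$, where
\[
G(\epsilon)=\frac{4\pi}{9\sqrt3}\,e^{2\epsilon/9}-\frac\pi4\,e^{\epsilon/4}.
\]
We have $4\pi/(9\sqrt3)=0.8061330\ldots$ and $\pi/4=0.7853981\ldots$. Hence
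$G(0)<0.020735$, $G'(0)<-0.0172$, and $G''<0$ for $\epsilon\ge0$. The left hand
side of (\ref{NUM}) is therefore less than
\[
0.020737+0.003634\,\epsilon<0.020828<\frac1{48}.
\]
This proves (\ref{INEQ}). The binomial expression in $V$, and its limit $G(0)$,
also occur in the third cumulant of the current of the asymmetric exclusion
process on a ring \cite{DL}.

\begin{thebibliography}{FJMMT2}

\bibitem[A]{A} G.~E.~Andrews, \emph{The theory of partitions},
Addison--Wesley, 1976.

\bibitem[AD]{AD} T.~Arakawa and X.~Dai, A counterexample to classical freeness
at a boundary admissible level, arXiv:2612.24660.

\bibitem[AP]{AP} R.~Ait El Manssour and G.~Pogudin, Multiplicity structure of
the arc space of a fat point, arXiv:2111.10446.

\bibitem[AY]{AY} T.~Arakawa and W.~Yan, Polynomial twisted periods and affine
vertex algebras, arXiv:2611.20659.

\bibitem[BEG]{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg, Finite-dimensional
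representations of rational Cherednik algebras, Int. Math. Res. Not. (2003),
1053--1088.

\bibitem[BMS]{BMS} C.~Bruschek, H.~Mourtada and J.~Schepers, Arc spaces and the
Rogers--Ramanujan identities, Ramanujan J. {\bf30} (2013), 9--38.

\bibitem[CE]{CE} T.~Chmutova and P.~Etingof, On some representations of the
rational Cherednik algebra, arXiv:math/0303194.

\bibitem[CLM]{CLM} S.~Capparelli, J.~Lepowsky and A.~Milas, The
Rogers--Ramanujan recursion and intertwining operators, Commun. Contemp. Math.
{\bf5} (2003), 947--966.

\bibitem[DL]{DL} B.~Derrida and J.~L.~Lebowitz, Exact large deviation function
in the asymmetric exclusion process, Phys. Rev. Lett. {\bf80} (1998), 209--213.

\bibitem[EGL]{EGL} P.~Etingof, E.~Gorsky and I.~Losev, Representations of
rational Cherednik algebras with minimal support and torus knots,
arXiv:1304.3412.

\bibitem[EH]{EH} J.~van Ekeren and R.~Heluani, Chiral homology of elliptic
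curves and the Zhu algebra, Comm. Math. Phys. {\bf386} (2021), 495--550.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, Coinvariants of nilpotent
subalgebras of the Virasoro algebra and partition identities, Adv. Soviet Math.
{\bf16} (1993), 139--148.

\bibitem[FJMMT1]{FJMMT1} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and
Y.~Takeyama, Particle content of the $(k,3)$-configurations,
arXiv:math/0212348.

\bibitem[FJMMT2]{FJMMT2} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and
Y.~Takeyama, Fermionic formulas for $(k,3)$-admissible configurations,
arXiv:math/0212347.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, On generalized Kostka polynomials and
the quantum Verlinde rule, Amer. Math. Soc. Transl. Ser. 2 {\bf194} (1999),
61--79.

\bibitem[FS]{FS} A.~V.~Stoyanovsky and B.~L.~Feigin, Functional models for
representations of current algebras and semi-infinite Schubert cells, Funct.
Anal. Appl. {\bf28} (1994), 55--72.

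\bibitem[GGS]{GGS} E.~Gorsky, S.~Gukov and M.~Sto\v si\'c, Quadruply-graded
colored homology of knots, arXiv:1304.3481.

\bibitem[HLO]{HLO} Y.~Huang, K.~Lau and K.~Ono, Rogers--Ramanujan identities
from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem[K]{K} S.~Kanade, Coloured $\mathfrak{sl}_r$ invariants of torus knots
and characters of $\mathcal W_r$ algebras, Lett. Math. Phys. {\bf113} (2023).

\bibitem[KLS]{KLS} M.~J.~Kang, C.~Lawrie and J.~Song, Index from a point,
arXiv:2507.12510.

\bibitem[KW]{KW} V.~G.~Kac and M.~Wakimoto, A remark on boundary level
admissible representations, C. R. Math. Acad. Sci. Paris {\bf355} (2017),
128--132.

\bibitem[L]{L} H.~Li, Abelianizing vertex algebras, Comm. Math. Phys. {\bf259}
(2005), 391--411.

\bibitem[M]{M} I.~G.~Macdonald, Affine root systems and Dedekind's
$\eta$-function, Invent. Math. {\bf15} (1972), 91--143.

\bibitem[XY]{XY} D.~Xie and W.~Yan, Schur sector of Argyres--Douglas theory and
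$W$-algebra, arXiv:1904.09094.

\end{thebibliography}
\end{document}
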